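\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The maximum number of minimal fillings in simplicial complexes of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a simplicial complex and a $(d-1)$-cycle $c$ over $\mathbb{F}_2$, a minimal filling of $c$ is a smallest set of $d$-faces with boundary $c$. Its size is denoted by $m(c)$. Benjamini and Tzalik showed that two vertices at distance $m$ in a graph of maximum degree $\Delta$ are joined by at most $2(\Delta/2)^m$ shortest paths. They conjectured that in every dimension the number of minimal fillings is $O((\gamma\Delta)^{m(c)})$ for some $\gamma=\gamma(d)<1$, where $\Delta$ bounds the degrees of the $(d-1)$-faces. In this paper, we prove the conjecture with $\gamma=0.99$ for every $d\ge2$.

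We also show that the best possible $\gamma(d)$ tends to $1/2$ as $d\to\infty$. When $\Delta$ is large in terms of $d$, the best constant valid for all cycles is much smaller, and we determine it to be $(1+o(1))/(ed\log 2)$.
\end{abstract}

\section{Introduction}

Let $X$ be a $d$-dimensional simplicial complex. We call its $d$-faces \textbf{facets} and its $(d-1)$-faces \textbf{ridges}. We say that $X$ has degree at most $\Delta$ if every ridge lies in at most $\Delta$ facets. Chains have coefficients in $\mathbb{F}_2$ and are identified with finite sets of faces. Thus the boundary $\partial F$ of a set $F$ of facets consists of the ridges lying in an odd number of members of $F$. If $\partial F=c$, then $F$ is a \textbf{filling} of the cycle $c$. Let $m(c)$ be the least size of a filling of $c$. A filling of this size is \textbf{minimal}, and $M(c)$ denotes the number of minimal fillings. Define
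\[
\Phi_d(\Delta)=\sup M(c)^{1/m(c)},
\]
where the supremum is over all $d$-dimensional complexes of degree at most $\Delta$ and all non-empty cycles $c$ that have a filling. Choosing a facet at one ridge of $c$ and applying induction gives the trivial bound $\Phi_d(\Delta)\le\Delta$.

When $d=1$ and $c=\{x,y\}$, the minimal fillings are the shortest paths from $x$ to $y$. Benjamini and Tzalik~\cite{BT} proved that in this case $M(c)\le2(\Delta/2)^{m(c)}$. Yu and Zhu~\cite{YZ} recently sharpened their estimates for graphs. For higher dimensions, Benjamini and Tzalik proposed the following.

\begin{conjecture}[\cite{BT}]\label{conj}
For every $d$ there is a constant $\gamma(d)<1$ such that, in $d$-dimensional complexes of degree at most $\Delta$,
\[
M(c)=O\big((\gamma(d)\Delta)^{m(c)}\big).
\]
\end{conjecture}

They posed it in the setting of \textbf{irreducible} cycles, that is, cycles which are not the disjoint union of two non-empty cycles. The case $\Delta=1$ is then trivial, since $M(c)=m(c)=1$. We prove the conjecture for all cycles, with a constant independent of the dimension.

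\begin{theorem}\label{thm: main}
For all $d\ge2$ and $\Delta\ge2$, we have $\Phi_d(\Delta)\le 0.99\Delta$. That is,
\[
M(c)\le(0.99\Delta)^{m(c)}.
\]
\end{theorem}

The constant in Conjecture~\ref{conj} cannot be less than $1/2$. Indeed, a triangulated $d$-ball has degree at most two, may have arbitrarily many facets, and is the only filling of its boundary, which is irreducible. We show that $1/2$ is asymptotically the right value.

\begin{theorem}\label{thm: half}
As $d\to\infty$, we have $\sup_{\Delta\ge2}\Phi_d(\Delta)/\Delta=1/2+o(1)$.
\end{theorem}

For large degrees the answer is different, and we determine it asymptotically as well. All logarithms are natural.

\begin{theorem}\label{thm: large}
As $d\to\infty$, uniformly for $\Delta\ge d^d$,
\[
\Phi_d(\Delta)=(1+o(1))\frac{\Delta}{ed\log2}.
\]
Moreover, $\Phi_d(\Delta)\ge q/e$ whenever $d\ge2$ and $q=\lfloor\Delta/(d\log2)\rfloor\ge1$. This lower bound comes from the following construction:
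\begin{enumerate}
\item Take disjoint vertex sets $V$ and $A$ with $|V|=\Delta+d-1$ and $|A|=q$.
\item Let the facets be all sets $\sigma\cup\{a\}$ with $\sigma\in\binom Vd$ and $a\in A$.
\item For each map $\psi:\binom Vd\to A$, let $F_\psi=\{\sigma\cup\{\psi(\sigma)\}\mid\sigma\in\binom Vd\}$.
\item Let $c$ be a cycle that occurs most often as $\partial F_\psi$.
\end{enumerate}
\end{theorem}

In particular, $\Phi_d(\Delta)$ is linear in $\Delta$ for every fixed $d\ge2$.

Counting minimal fillings includes counting designs. Suppose that a Steiner system $S(d,d+1,n)$ exists, and let $c$ be the set of all ridges of the complete $d$-complex on $n$ vertices. Then the minimal fillings of $c$ are exactly these systems. Their number is $((1+o(1))\Delta/e^d)^{m(c)}$ as $n\to\infty$; see Linial and Luria~\cite{LL} for the upper bound when $d=2$, and Keevash~\cite{K} for the general result. Theorem~\ref{thm: large} shows that designs are far from extremal for our problem.

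Like~\cite{LL}, we use the entropy method with a random order of exposure, which goes back to Radhakrishnan~\cite{R}. There are two additional difficulties. The ridges used by a filling are not known in advance, and a ridge may be used many times.

Section~\ref{sec: prelim} contains the basic lemmas and a plan of the proofs. We prove Theorem~\ref{thm: main} in Section~\ref{sec: main}, and Theorems~\ref{thm: half} and~\ref{thm: large} in Section~\ref{sec: sharp}.

\section{Preliminaries and Proof Outline}\label{sec: prelim}

We write $r=d+1$, so that the boundary $\partial g$ of a facet $g$ consists of $r$ ridges. Two distinct facets are \textbf{adjacent} if they have a common ridge. We often use the fact that \emph{two distinct facets have at most one common ridge}. Since $M(c)$ is finite, we may assume that $X$ is finite.

We use the following standard estimates. If $B$ is binomial with mean $\mu$, then Chernoff's bounds give $\Pr(B\le\mu-x)\le e^{-x^2/(2\mu)}$, and $\Pr(B\ge2\nu)\le e^{-\nu/3}$ for $\nu\ge\mu$. By Hoeffding's inequality, a sum of $r$ independent variables in $[-b,b]$ deviates from its mean by at least $x$ in a given direction with probability at most $e^{-x^2/(2rb^2)}$.

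Let $H$ denote entropy. Suppose that a random variable $Z$ determines non-negative weights $w(g)$, and that $w(Y)>0$ almost surely. Gibbs' inequality states that
\begin{equation}\label{eq: gibbs}
H(Y\mid Z)\le\E\log\sum_g w(g)-\E\log w(Y).
\end{equation}

For a cycle $y$, let $U(y)$ be the union of all its minimal fillings. The next lemma takes the place of the distance layers of a graph. Disjointness statements of this kind are used for shortest paths in~\cite{BT}, and for shortest odd cycles by Wang, Gy\H{o}ri and He~\cite[Section 2]{WGH}.

\begin{lemma}\label{lem: disjoint}
Let $F$ be a minimal filling. Every $I\subseteq F$ is a minimal filling of $\partial I$. In particular, $\partial I\ne\emptyset$ if $I\neq\emptyset$. If $I,J\subseteq F$ are disjoint, then $U(\partial I)\cap U(\partial J)=\emptyset$.
\end{lemma}

\begin{proof}
Let $I,J\subseteq F$ be disjoint, and let $I',J'$ be minimal fillings of $\partial I,\partial J$. The chain $(F\setminus(I\cup J))+I'+J'$ has the same boundary as $F$. Hence
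\[
|I|+|J|\le|I'|+|J'|-2|I'\cap J'|.
\]
Since $|I'|\le|I|$ and $|J'|\le|J|$, we get $|I'|=|I|$ and $I'\cap J'=\emptyset$.
\end{proof}

The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} states that, for $j\le n/2$, an intersecting family of $j$-subsets of an $n$-set has at most $\frac jn\binom nj$ members. We combine it with a pairing of forward and backward steps similar to the one in~\cite{BT}.

\begin{lemma}\label{lem: order}
Let $R$ be a random minimal filling of a fixed cycle $z$, with any distribution, and let $n=m(z)\ge1$. Let $f_1,\ldots,f_n$ be a uniformly random ordering of $R$. Let $w$ be a fixed non-negative weight function on the facets, with total weight at most $W$, which is almost surely positive on $R$. Put
\[
h_j=H(f_j\mid f_{j+1},\ldots,f_n)+\E\log w(f_j)-\log W.
\]
Then $\sum_{j=1}^nh_j\le\log(n!/n^n)$. Moreover, for $0\le\ell\le n$,
\[
\sum_{j>\ell}h_j\le-n+\log(en)+2\ell\log(en/\ell),
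\]
where the last term is zero if $\ell=0$.
\end{lemma}

\begin{proof}
Let $I_j=\{f_1,\ldots,f_j\}$. The facets $f_{j+1},\ldots,f_n$ determine $\partial I_j$, and $f_j\in U(\partial I_j)$. By~(\ref{eq: gibbs}) and Jensen's inequality,
\[
h_j\le\log u_j,\qquad\text{where}\quad u_j=\frac1W\sum_gw(g)\Pr\big(g\in U(\partial I_j)\big)\le1.
\]
Fix $R$ and $g$. By Lemma~\ref{lem: disjoint}, the family $\{I\subseteq R\mid g\in U(\partial I)\}$ is intersecting. Hence $u_j\le j/n$ for $j\le n/2$. The family never contains both a set and its complement, so $u_j+u_{n-j}\le1$. For $1\le j\le n/2$, it follows that
\[
h_j+h_{n-j}\le\log\big(u_j(1-u_j)\big)\le\log\frac jn+\log\frac{n-j}n.
\]
Together with $h_n\le0$, this proves the first statement.

Since every $h_j$ is non-positive, we also get $\sum_{j>\ell}h_j\le\sum_{\ell<j<n-\ell}\log(j/n)$. The full sum $\sum_{j=1}^{n-1}\log(j/n)=\log(n!/n^n)$ is at most $-n+\log(en)$. We have omitted at most $2\ell$ of its terms, and any $\ell$ terms have sum at least $\log(\ell!/n^\ell)\ge-\ell\log(en/\ell)$. The second statement follows.
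\end{proof}

Lemmas~\ref{lem: disjoint} and~\ref{lem: order} use only the linearity of $\partial$. Taking $R$ uniform and $w=1$, we obtain the following inequality.

\begin{corollary}\label{cor: coset}
A coset of a binary linear code of length $N$ whose minimum weight is $m\ge1$ contains at most $(N/m)^m$ vectors of weight $m$.
\end{corollary}

For the upper bounds, we fix $X$ and $c$, write $m=m(c)$ and $M=M(c)$, and let $F$ be a uniformly random minimal filling of $c$. Thus $H(F)=\log M$. The proofs have the following steps.
\begin{enumerate}
\item In Section~\ref{sec: main}, we reveal $F$ from random ridges of the current cycle. On average a revealed facet has at least $r/2$ ridges on this cycle. If few candidates look like this, the step has small entropy. If many do, then the rejected candidates make later steps cheaper.
\item In Section~\ref{subsec: sample}, we show that for large $d$ a small part of $F$ confines the rest to a known set of candidates.
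\item In Section~\ref{subsec: entropy}, we reveal the rest in a uniformly random order. We use Lemma~\ref{lem: order} for the early steps and the parity conditions for the late steps.
\item In Sections~\ref{subsec: large} and~\ref{subsec: all}, we choose the weights that give Theorems~\ref{thm: large} and~\ref{thm: half}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

Let $R$ be the set of facets of $F$ not yet revealed, and let $z=\partial R$. Initially $R=F$ and no facet of $X$ is discarded. We run the following round $m$ times.

\begin{enumerate}
\item[] Step 1: Choose a ridge $\rho\in z$ uniformly at random.
\item[] Step 2: For a facet $g$ containing $\rho$, put $y(g)=(|\partial g\cap z|-1)/r\in[0,1]$. List the non-discarded facets containing $\rho$ as $g_1,\ldots,g_n$, in non-increasing order of $y$, breaking ties by a fixed rule.
\item[] Step 3: Let $g_j$ be the first facet of the list that lies in $R$. Reveal $g_j$, remove it from $R$, and discard $g_1,\ldots,g_{j-1}$.
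\end{enumerate}

Step 1 is possible by Lemma~\ref{lem: disjoint}. Step 3 is possible because some facet of $R$ contains $\rho$ and no discarded facet lies in $R$. Let $\rho_i$ and $f_i$ be the ridge chosen and the facet revealed in round $i$. The cycle $z$ and the list in round $i$ are determined by $\rho_1,f_1,\ldots,f_{i-1},\rho_i$.

In a given round, let $b\le\Delta-n$ be the number of previously discarded facets containing $\rho$. Define
\[
Y(g_j)=\sum_{i<j}y(g_i),\qquad\phi(g_j)=\frac{y(g_j)}{12}+\frac{b-Y(g_j)}{2\Delta}.
\]
The quantities $b_i$, $y(f_i)$, $Y(f_i)$ and $\phi(f_i)$ always refer to round $i$.

\begin{claim}\label{claim: y}
$\sum_{i=1}^my(f_i)\ge m/6$.
\end{claim}

\begin{proof}
Revealing a facet with $k$ ridges in $z$ decreases $|z|$ by $2k-r$. Since $z$ is finally empty, the average of $k$ is at least $r/2$. Hence the average of $y(f_i)$ is at least $1/2-1/r\ge1/6$.
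\end{proof}

\begin{claim}\label{claim: b}
$\E\sum_{i=1}^mb_i\ge\E\sum_{i=1}^mY(f_i)$.
\end{claim}

\begin{proof}
Consider the pairs $(g,\sigma)$ such that $g$ is discarded in round $i$, and $\sigma\ne\rho_i$ is a ridge of $g$ lying in $z$ at the start of this round. There are exactly $rY(f_i)$ such pairs. Condition on $F$ and the first $i$ rounds, and fix one pair. We show that $\sigma$ is chosen in a later round with probability at least $1/r$.

The facets $f_i$ and $g$ share $\rho_i$, so $f_i$ does not contain $\sigma$. Thus some facet of $R$ contains $\sigma$ after round $i$. Wait until exactly one facet $h\in R$ contains $\sigma$. From that moment, $\sigma$ stays in $z$ until $h$ is revealed, and $h$ can be revealed only in a round in which one of its ridges is chosen. In the first such round, the chosen ridge is uniform on $\partial h\cap z$. This set contains $\sigma$ and has at most $r$ elements, which gives the required probability.

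If $\sigma$ is chosen in a round $i'>i$, then $g$ is counted by $b_{i'}$. A facet is discarded only once, so different pairs give different contributions to $\sum_ib_i$. The claim follows by linearity of expectation.
\end{proof}

\begin{claim}\label{claim: sum}
In every round, $\sum_{j=1}^ne^{\phi(g_j)}\le\Delta$.
\end{claim}

\begin{proof}
For $0\le y\le1$ and $0\le x\le1/2$, convexity gives
\[
e^{y/12-x}\le e^{-x}+e^{y/12}-1\le1-\frac{3x}4+\frac{3y}{32}.
\]
Let $s=\sum_jy(g_j)\le n$ and $p=n/\Delta\le1$. Since $y(g_j)$ is non-increasing in $j$, Chebyshev's sum inequality gives $\sum_jY(g_j)=\sum_j(n-j)y(g_j)\ge(n-1)s/2$. Therefore
\[
\sum_{j=1}^n\exp\left(\frac{y(g_j)}{12}-\frac{Y(g_j)}{2\Delta}\right)
\le n+\frac{3s}{32}\left(1-\frac{2(n-1)}\Delta\right)
\le n\left(1+\frac3{16}(1-p)\right).
\]
In the last step we used $1-2(n-1)/\Delta\le2(1-p)$, which holds because $\Delta\ge2$. Finally, $b/(2\Delta)\le(1-p)/2$, and so $\sum_je^{\phi(g_j)}\le\Delta pe^{1-p}\le\Delta$.
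\end{proof}

The sequence $\rho_1,f_1,\ldots,\rho_m,f_m$ determines $F$. Given the terms preceding it, $\rho_i$ is independent of $F$. By the chain rule for mutual information, (\ref{eq: gibbs}) and the three claims,
\[
\log M\le\sum_{i=1}^mH(f_i\mid\rho_1,f_1,\ldots,f_{i-1},\rho_i)
\le m\log\Delta-\E\sum_{i=1}^m\phi(f_i)\le m\log\Delta-\frac m{72}.
\]
Since $e^{-1/72}<0.99$, Theorem~\ref{thm: main} follows.\hfill$\square$

\section{Proofs of Theorems~\ref{thm: half} and~\ref{thm: large}}\label{sec: sharp}

In this section $d$ is sufficiently large, and $o(\cdot)$ refers to $d\to\infty$. The estimates are uniform in $X$ and $c$, and also in $\Delta$ unless $\Delta$ is said to be fixed. Taking $k$ disjoint copies of $(X,c)$ replaces $m$ by $km$ and $M$ by $M^k$. Hence, for the upper bounds, we may assume that $m\ge d^d$.

\subsection{Find a small connected sample}\label{subsec: sample}

Let $\epsilon=r^{-\alpha}$, where $0<\alpha\le1/8$ is a constant. Let $S$ contain each facet of $F$ independently with probability $\epsilon$. For a facet $g$ of $X$, let $n_g$ and $s_g$ be the numbers of facets adjacent to $g$ in $F$ and in $S$, respectively. Given $F$, the variable $s_g$ is binomial with parameters $n_g$ and $\epsilon$. Also, $\sum_gs_g\le r\Delta|S|$.

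A facet of $X$ is \textbf{near} if it contains a ridge of some facet of $F$. There are at most $rm\Delta$ near facets. Given $D\subseteq F$, a facet of $X$ is \textbf{exposed} if it contains a ridge of $c$ or a ridge of some facet of $D$. Every exposed facet is near.

\begin{lemma}\label{lem: sample}
There is a set $D$, determined by $F$ and $S$, such that $S\subseteq D\subseteq F$, every facet of $F$ is exposed, and $\E|D|\le4\epsilon m$. Moreover, the pair $Z=(S,D)$ satisfies
\[
H(Z)\le\E|D|\log\Delta+o(m).
\]
\end{lemma}

\begin{proof}
Take the adjacency graph of $F$, and add a vertex $*$ joined to every facet of $F$ with a ridge in $c$. This graph is connected, since a component avoiding $*$ would have empty boundary, contrary to Lemma~\ref{lem: disjoint}. A facet not joined to $*$ has at least $r$ neighbors. Hence the set $B$ of facets of $F$ with no neighbor in $S\cup\{*\}$ satisfies $\E|B|\le me^{-\epsilon r}$.

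The set $S\cup B\cup\{*\}$ is dominating. If a dominating set in a connected graph induces more than one component, then two of these components are at distance at most three, and they can be joined by adding at most two vertices. Repeating this, we obtain a connected dominating set $D\cup\{*\}$ with $S\subseteq D$ and $|D|\le3(|S|+|B|)$. Thus every facet of $F$ is exposed and $\E|D|\le4\epsilon m$.

To describe $D$, repeatedly take the first unexamined facet of $X$, in a fixed order, which has a ridge in $c$ or in a member of $D$ already found. Record whether it lies in $D$. By connectivity this finds all of $D$, and only near facets are examined. Hence there are at most $2^k\binom{rm\Delta}k$ values of $Z$ with $|D|=k$. It follows that
\[
H(Z)\le\log(m+1)+\E|D|\log\Delta+\E\left[|D|\log\frac{2erm}{|D|}\right].
\]
By concavity, the last term is $O(\epsilon m\log r)=o(m)$.
\end{proof}

From now on, let $R=F\setminus D$. For $f\in R$ and $0\le t\le1/4$, form a random set containing $f$ and each other facet of $R$ independently with probability $t$. Denote its boundary by $y_{f,t}$. We call a facet \textbf{exceptional} for $f$ if it lies in $R$ or is adjacent to $f$. There are at most $m+r\Delta$ such facets. For a facet $g$ and a cycle $y$, put
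\[
\xi(g,y)=2|\partial g\cap y|-r.
\]

\begin{observation}\label{obs: parity}
Fix $F$, $Z$, $f\in R$ and $t\in[0,1/4]$, and let $g$ be a facet that is not exceptional for $f$. Each of $\xi(f,y_{f,t})$ and $\xi(g,y_{f,t})$ is a sum of $r$ independent $\pm1$ variables, and
\[
\E\xi(f,y_{f,t})\ge r(1-2t)^{n_f/r},\qquad\E\xi(g,y_{f,t})\le-r(1-2t)^{n_g/r}.
\]
\end{observation}

\begin{proof}
Give a ridge $\sigma$ the sign $+1$ if $\sigma\in y_{f,t}$, and $-1$ otherwise. Let $n_\sigma$ be the number of facets of $R\setminus\{f\}$ containing $\sigma$. The mean of the sign is $(1-2t)^{n_\sigma}$ if $\sigma\in\partial f$, and $-(1-2t)^{n_\sigma}$ otherwise. Let $h\in\{f,g\}$. Each facet of $R\setminus\{f\}$ contains at most one ridge of $h$. Thus the signs on $\partial h$ are independent and $\sum_{\sigma\in\partial h}n_\sigma\le n_h$. Convexity gives the two bounds.
\end{proof}

\subsection{Estimate the entropy}\label{subsec: entropy}

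\begin{proposition}\label{prop: entropy}
Let $0<\tau\le1/4$. Suppose that $Z$ determines the following.
\begin{enumerate}
\item Non-negative weights $w(g)$ which are positive on exposed facets.
\item A number $W\ge\sum_gw(g)$ with $\E W\le(1+o(1))\Delta m$.
\item Positive numbers $L(g,t,y)$, continuous in $t\in[0,\tau]$, for all facets $g$ and cycles $y$.
\end{enumerate}
Define
\begin{align*}
G&=\E\sum_{f\in R}\left(\log w(f)+\int_0^\tau\log L(f,t,y_{f,t})\,dt\right),\\
Q&=\E\sum_{f\in R}\int_0^\tau\frac1W\sum_gw(g)L(g,t,y_{f,t})\,dt.
\end{align*}
Then
\[
\log M\le m\log\Delta-G+Q+2\tau m\log(e/\tau)+o(m).
\]
\end{proposition}

\begin{proof}
Given $Z$, the set $R$ is a minimal filling of the known cycle $c+\partial D$ and has size $n=m-|D|$. Give its facets independent uniform labels in $[0,1]$. Let $f_1,\ldots,f_n$ be the facets in increasing order of label, and let $T=(t_1,\ldots,t_n)$ be their labels. Given $Z$, the vector $T$ is independent of $(f_1,\ldots,f_n)$. Hence
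\[
H(R\mid Z)+\E\log n!=H(f_1,\ldots,f_n\mid Z,T).
\]
Let $\ell$ be the number of labels that are at most $\tau$. We condition on $Z$ and $T$, and reveal $f_n,f_{n-1},\ldots,f_1$ in this order.

For the steps with $j>\ell$, we apply Lemma~\ref{lem: order}. For $j\le\ell$, the cycle $y_j=\partial\{f_1,\ldots,f_j\}$ is known, and we apply~(\ref{eq: gibbs}) with the weights $w(g)L(g,t_j,y_j)$. Since $\log x\le\log W+x/W$, the entropy of this step is at most the expectation of
\[
\log W+\frac1W\sum_gw(g)L(g,t_j,y_j)-\log w(f_j)-\log L(f_j,t_j,y_j).
\]
Given $F$ and $Z$, and given that $f$ has label $t$, the boundary of the set of facets with label at most $t$ is distributed as $y_{f,t}$. Summing over all steps and averaging, we obtain
\[
H(R\mid Z)\le\E\left[n\log W-n-\log n!+2\ell\log\frac{em}\ell\right]+\log(em)-G+Q.
\]
As $\E\ell\le\tau m$, concavity gives $\E[\ell\log(em/\ell)]\le\tau m\log(e/\tau)$. Moreover,
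\[
n\log W-n-\log n!\le n\log\frac Wn\le n\log\Delta+\frac W\Delta-n,
\]
and $\E[W/\Delta-n]\le o(m)$. Now use $\log M\le H(Z)+H(R\mid Z)$, Lemma~\ref{lem: sample}, and $|D|+n=m$.
\end{proof}

\subsection{A large $\Delta$}\label{subsec: large}

\noindent\textbf{Proof of Theorem~\ref{thm: large}.}
We first check the construction. A ridge inside $V$ lies in $q\le\Delta$ facets, and every other ridge lies in $\Delta$ facets. Let $k=\binom{|V|}d$. The number of ridges meeting $A$ is $q\binom{|V|}{d-1}=qdk/\Delta\le k/\log2$. Each $\partial F_\psi$ contains all ridges inside $V$, so it takes at most $2^{k/\log2}=e^k$ values. Thus $c=\partial F_\psi$ for at least $(q/e)^k$ maps $\psi$. Every facet has exactly one ridge inside $V$, so $m(c)=k$ and all these fillings are minimal. Hence $\Phi_d(\Delta)\ge q/e$.

For the upper bound, let $\Delta\ge d^d$ and $\tau=\epsilon=r^{-1/8}$. Put $w(g)=0$ if $g$ is not exposed, and otherwise
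\[
w(g)=\min\left\{r^2,\ \frac{s_g}{\epsilon r}+\frac1{r^2}\right\}.
\]
We may take $W=\Delta(|S|/\epsilon+m/r)$, whose expectation is $(1+1/r)\Delta m$. Next, define
\[
\lambda_g=\max\left\{\sqrt r,\ \frac{s_g}{(1-\epsilon)\epsilon r}\right\},\quad
a_g(t)=(1-\epsilon)(1-2t)^{\lambda_g},\quad
\beta_g(t)=\log\frac{1+a_g(t)}{1-a_g(t)},
\]
and let $L(g,t,y)=\exp\big(\beta_g(t)\xi(g,y)\big)$. Then
\[
L(g,t,y)\le\Lambda:=(2/\epsilon)^r=\exp\big((1/8+o(1))r\log r\big).
\]

Call $g$ \textbf{good} if $n_g\le r\lambda_g$, and \textbf{bad} otherwise. A bad facet is near, and it satisfies $n_g>r^{3/2}$ and $s_g<(1-\epsilon)\epsilon n_g$. By Chernoff's bound,
\begin{equation}\label{eq: bad}
\Pr(g\text{ is bad}\mid F)\le\exp(-\epsilon^3r^{3/2}/2)=\exp(-r^{9/8}/2).
\end{equation}

\begin{claim}\label{claim: Q}
$Q=o(m)$.
\end{claim}

\begin{proof}
Fix $F,Z,f,t$. Let $g$ be good and not exceptional for $f$, and write $a=a_g(t)$ and $\beta=\beta_g(t)$. By Observation~\ref{obs: parity}, $\E\xi(g,y_{f,t})\le-ra$. A $\pm1$ variable $\eta$ satisfies $\E e^{\beta\eta}=\cosh\beta+(\E\eta)\sinh\beta$. By independence and the AM--GM inequality,
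\[
\E L(g,t,y_{f,t})\le(\cosh\beta-a\sinh\beta)^r
=\left(\frac{1+a^2}{1-a^2}-\frac{2a^2}{1-a^2}\right)^r=1.
\]
Thus these facets contribute at most $\epsilon m$ to $Q$. For the remaining facets we use $w(g)L(g,t,y)/W\le r^3\Lambda/(\Delta m)$. By~(\ref{eq: bad}),
\[
Q\le\epsilon m\left(1+r^3\Lambda\left(\frac1\Delta+\frac rm+re^{-r^{9/8}/2}\right)\right).
\]
Since $\Delta,m\ge d^d$, this is $(1+o(1))\epsilon m$.
\end{proof}

\begin{claim}\label{claim: G}
$G\ge m\log(er\log2)-o(m)$.
\end{claim}

\begin{proof}
Fix $F$ and $Z$, and let $f\in R$. By Observation~\ref{obs: parity}, the expectation of $\log L(f,t,y_{f,t})$ is non-negative, and it is at least $ra_f(t)\beta_f(t)$ if $f$ is good. Substitute $a=a_f(t)$, so that $da=-2\lambda_fa\,dt/(1-2t)$. Since $a_f(\epsilon)\le e^{-2\epsilon\sqrt r}$, we get
\[
\int_0^\epsilon a_f(t)\beta_f(t)\,dt\ge\frac\kappa{\lambda_f},\qquad\text{where}\quad
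\kappa=\frac{1-2\epsilon}2\int_{e^{-2\epsilon\sqrt r}}^{1-\epsilon}\log\frac{1+a}{1-a}\,da.
\]
The integral over $[0,1]$ equals $2\log2$, so $\kappa=\log2-o(1)$.

A good $f$ therefore contributes at least $\log w(f)+\kappa r/\lambda_f$ to $G$. If $\lambda_f=\sqrt r$, this is at least $\kappa\sqrt r-2\log r$. If $w(f)=r^2$, it is at least $2\log r$. Otherwise $w(f)\ge(1-\epsilon)\lambda_f$, and we use
\[
\log\lambda+\kappa r/\lambda\ge\log(e\kappa r)\qquad\text{for all }\lambda>0.
\]
In every case, the contribution is at least $\log(er\log2)-o(1)$.

A bad $f$ contributes at least $-2\log r$. By Lemma~\ref{lem: sample} and~(\ref{eq: bad}), the expected number of facets of $F$ that are bad or lie in $D$ is $o(m/\log r)$. The claim follows.
\end{proof}

Proposition~\ref{prop: entropy} and the two claims give $\log M\le m\log\frac{\Delta}{er\log2}+o(m)$, as required.\hfill$\square$

\subsection{An arbitrary $\Delta$: complete the proof}\label{subsec: all}

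\noindent\textbf{Proof of Theorem~\ref{thm: half}.}
The lower bound follows from $\Phi_d(2)\ge1$. For the upper bound, let $K=e^{20}$. We consider large and bounded degrees separately.

\medskip
\textbf{Case 1:} $\Delta\ge K^2$. We show that $\Phi_d(\Delta)\le\Delta/e$.

Let $\epsilon=r^{-1/8}$, $\tau=1/4$ and $k_g=|\partial g\cap c|$. Put $w(g)=0$ if $g$ is not exposed, and otherwise
\[
w(g)=\min\left\{K,\ \frac{s_g/\epsilon+k_g}{2r}+\frac1{r^2}\right\}.
\]
Since $\sum_gk_g\le\Delta|c|\le rm\Delta$, we may take $W=\Delta(|S|/(2\epsilon)+m/2+m/r)$. Let $L(g,t,y)=K$ if $s_g\le2K\epsilon r$ and $\xi(g,y)>0$, and let $L(g,t,y)=1$ otherwise.

We first bound $Q$. If $n_g>4Kr$, then $s_g\le2K\epsilon r$ has probability at most $e^{-K\epsilon r/2}$. If $n_g\le4Kr$ and $g$ is not exceptional for $f$, then $\E\xi(g,y_{f,t})\le-2^{-4K}r$ by Observation~\ref{obs: parity}. In this case, Hoeffding's inequality shows that $\xi(g,y_{f,t})>0$ has probability at most $\exp(-2^{-8K-1}r)$. Both probabilities are less than $e^{-\sqrt r}$. Since $w(g)L(g,t,y)\le K^2$ and $W\ge\Delta m/2$,
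\[
Q\le\frac m4\left(1+2K^2\left(\frac1\Delta+\frac rm+re^{-\sqrt r}\right)\right)\le m.
\]

We next bound $G$. Let $f\in F$. Each ridge of $f$ lies in $c$ or in another facet of $F$, so $n_f+k_f\ge r$. By Chernoff's bounds, both of the following hold with probability at least $1-2e^{-\epsilon r/8}$.
\begin{enumerate}
\item $s_f/\epsilon+k_f\ge(n_f+k_f)/2$.
\item If $n_f<Kr$, then $s_f\le2K\epsilon r$.
\end{enumerate}
Suppose that they hold and $f\in R$. If $n_f\ge Kr$, then $w(f)\ge K/4$. If $n_f<Kr$, then $w(f)\ge1/4$, and $L(f,t,y_{f,t})=K$ with probability $1-o(1)$ by Observation~\ref{obs: parity} and Hoeffding's inequality. In both cases $f$ contributes at least $\frac14\log K-\log4-o(1)$ to $G$. Any other $f\in R$ contributes at least $-2\log r$. Hence $G\ge(5-\log4-o(1))m$.

By Proposition~\ref{prop: entropy},
\[
\frac{\log M}m\le\log\Delta-5+\log4+1+\frac12\log(4e)+o(1)\le\log\Delta-1.
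\]

\medskip
\textbf{Case 2:} $2\le\Delta<K^2$. There are finitely many such degrees, so we may regard $\Delta$ as fixed. We show that $\Phi_d(\Delta)\le1+o(1)$, which is at most $(1/2+o(1))\Delta$.

Let $\epsilon=r^{-1/(4\Delta)}$. We recover almost all of $F$ from $S$ by an unbiased estimator of the kind used in lossy population recovery~\cite{DRWY}. For a facet $g$ and a ridge $\sigma\in\partial g$, let $n_{g,\sigma}$ and $s_{g,\sigma}$ be the numbers of facets containing $\sigma$ in $F\setminus\{g\}$ and in $S\setminus\{g\}$, respectively. Put
\[
T_g=\sum_{\sigma\in\partial g}(-1)^{\mathbf 1[\sigma\in c]}(1-2/\epsilon)^{s_{g,\sigma}}.
\]
Fix $F$. The terms are independent and have absolute value at most $2^\Delta r^{1/4}$. We have $\E(1-2/\epsilon)^{s_{g,\sigma}}=(-1)^{n_{g,\sigma}}$, and $n_{g,\sigma}+\mathbf 1[g\in F]\equiv\mathbf 1[\sigma\in c]\pmod2$. Thus $\E T_g=-r$ if $g\in F$, and $\E T_g=r$ otherwise.

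Guess that $F$ consists of the exposed facets with $T_g<0$. This guess depends only on $Z$. Let $x$ be the number of facets classified wrongly; all of them are exposed. By Hoeffding's inequality,
\[
\E x\le rm\Delta\exp\left(-\frac{\sqrt r}{2\cdot4^\Delta}\right)\le\frac mr.
\]
The filling $F$ is determined by $Z$ and the set of errors. By concavity,
\[
H(F\mid Z)\le\log(rm\Delta+1)+\E\left[x\log\frac{erm\Delta}x\right]=o(m).
\]
Lemma~\ref{lem: sample} gives $H(Z)=o(m)$. Therefore $\log M=o(m)$.\hfill$\square$

\section{Conclusion}

We have confirmed Conjecture~\ref{conj} in every dimension and found its optimal constant asymptotically. The proofs rest on three ideas.
\begin{itemize}
\item In Section~\ref{sec: main}, a candidate rejected at one ridge remains rejected at its other ridges. Minimality is used there only to ensure that $F$ contains no non-empty $d$-cycle.
\item In Lemma~\ref{lem: order}, minimality makes certain families of subsets of $F$ intersecting. This saves a factor of $e$ per facet.
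\item In Section~\ref{subsec: large}, a facet whose ridges are used about $\lambda$ times saves a factor of $\lambda$, and the parity conditions save a further factor of $2^{r/\lambda}$. The product is smallest at $\lambda=r\log2$, which matches the construction.
\end{itemize}

We do not determine the best constant for a fixed small $d$, and we have made no attempt to optimize $0.99$. The condition $\Delta\ge d^d$ is needed only in Claim~\ref{claim: Q}. It would be interesting to know whether Theorem~\ref{thm: large} holds as soon as $\Delta/d\to\infty$.

All our upper bounds apply to irreducible cycles, but the cycles constructed in Theorem~\ref{thm: large} are reducible. We do not know whether, for fixed $d\ge2$ and $\Delta\to\infty$, every irreducible cycle satisfies $M(c)^{1/m(c)}=o(\Delta)$.

\end{document}
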